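\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\swapnumbers
\newtheorem{body}{}[section]
\newtheorem{definition}[body]{Definition}
\newtheorem{example}[body]{Example}
\newtheorem{lemma}[body]{Lemma}
\newtheorem{proposition}[body]{Proposition}
\newtheorem{theorem}[body]{Theorem}
\newtheorem{corollary}[body]{Corollary}

\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\IZFR}{\mathbf{IZF_R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Cl}{\mathbf{C}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\wk}{\Vdash_{w}}
\newcommand{\st}{\Vdash_{s}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\id}{\mathbf{i}}

\title{Partial correctness and the strength of\\ intuitionistic Replacement}
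\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a restricted form of the conjecture of Friedman and \v{S}\v{c}edrov
that intuitionistic set theory with Replacement has lower consistency strength
than $\ZF$. We keep Power Set, full Separation and full Set Induction, and admit
Replacement for the formulae of any fixed \emph{depth}. Depth ignores bounded
quantifiers, as well as every subformula that has no strictly positive atom.
Each formula is classically equivalent to one of depth zero, and Collection for
depth zero already has the strength of $\ZF$. We show that $\ZF$ nevertheless
proves the consistency of Replacement for each fixed depth. The proof holds
each realizer to two specifications: partial correctness bounds the rank of a
unique witness, and total correctness identifies the witness with a set of that
rank. The conjecture for the full schema remains open.
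\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{body}
We give a realizability argument that separates Replacement from Collection in
consistency strength, in the presence of both Power Set and full Separation.
Classically, either schema axiomatizes $\ZF$. Intuitionistically, Collection
gives the theory $\IZF$, which is equiconsistent with $\ZF$~\cite{friedman},
while Replacement gives a theory $\IZFR$ of unknown strength. Friedman and
\v{S}\v{c}edrov~\cite{fs} conjectured that the former theory proves the
consistency of the latter. We write $\IZFR$ as the union of subtheories
$\R_0\subseteq\R_1\subseteq\cdots$, each of which becomes the whole of $\ZF$
under excluded middle, and prove that
\[ \ZF\vdash\Con(\R_k)\quad\text{for each }k. \]
In contrast, the theory obtained from $\R_0$ by putting Collection in place of
Replacement, for the very same formulae, is equiconsistent with $\ZF$.
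\end{body}

\begin{body}
The consistency proof has three steps.
\begin{enumerate}
\item We give each set of a realizability universe a \emph{shadow}. On shadows,
a program counts as a realizer as long as it never returns a wrong answer.
Negations, and many other formulae, then impose no condition at all.
\item We \emph{prune} a set along a program, by deleting the branches on which
the program diverges. A partially correct realizer of $y=d$ bounds the rank of
the pruned $y$ by the rank of $d$. A totally correct realizer of $y=y$ shows
that pruning has not changed $y$.
\item We observe that a realizer for the uniqueness of $y$ supplies one program
with both properties, where $d$ can be any solution among the shadows. So it
suffices to collect shadows, which takes only a fixed fragment of $\ZF$.
\end{enumerate}
\end{body}

\begin{body}
Our result falls short of the full conjecture. The fragment of $\ZF$ that we use
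grows with $k$, so we obtain one consistency proof for each $\R_k$ and none for
their union. On the other hand, the result does not follow by applying the
reflection theorem to the axioms of $\R_k$: every classical model of $\R_0$ is a
model of $\ZF$.
\end{body}

\begin{body}\textbf{Background.}
Myhill~\cite{myhill} proved that $\IZFR$ has the existence property.
Goodman~\cite{goodman} and Friedman and \v{S}\v{c}edrov~\cite{fs} used Kripke
models to separate the two schemata as axioms. The latter paper shows that
$\IZF$ lacks the existence property. It also states that the two theories have
different provably recursive functions; this does not decide their consistency
strength, and we make no use of it. Moczyd{\l}owski~\cite{moczydlowski} proved
normalization for $\IZFR$, and records its strength as unknown. The strength is
known to fall far below $\ZF$ if one gives up Power Set
(Lubarsky~\cite{lubarsky}) or full Separation (Rathjen~\cite{rathjen-pow}). Our
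theories have both. Recently, Carneiro~\cite{carneiro} proved $\Con(\ZF)$ in the
calculus of inductive constructions from excluded middle alone, and left open
the related question of whether that hypothesis can be removed.
\end{body}

\begin{body}
Our model builds on McCarty's realizability universe~\cite{mccarty}, from which
we take the realizability clauses and the treatment of equality. The use of two
grades of realizer, the weaker of which allows realizers of falsity, comes from
Kreisel's modified realizability (see~\cite{troelstra,vanoosten}). Maschio and
Streicher~\cite{maschio} obtained a modified realizability model of $\IZF$. Sets
that carry a second set as a label occur in the Kripke models mentioned above
and in Rathjen's realizability with truth~\cite{rathjen-dp}. What we add is the
pruning argument, and with it a way to validate instances of Replacement without
assuming the corresponding instances in the underlying universe.
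\end{body}

\begin{body}\textbf{Outline.}
The rest of Section~\ref{sec:intro} defines the theories.
Section~\ref{sec:model} sets up the two realizability relations, and
Section~\ref{sec:pruning} proves the pruning lemma and verifies the axioms other
than Replacement. Section~\ref{sec:repl} contains the main result,
Theorem~\ref{thm:main}, and extends it to Markov's principle and to unrestricted
Replacement over small domains. Section~\ref{sec:coll} treats Collection and
deduces the separation (Corollary~\ref{cor:gap}).
\end{body}

\subsection{Intuitionistic set theory}

\begin{body}
Our language has the relations $\in$ and $=$, the connectives
$\bot,\wedge,\vee,\to$, the unbounded quantifiers $\forall x,\exists x$, and
primitive bounded quantifiers $\forall x\in a$, $\exists x\in a$. The logic is
intuitionistic predicate logic with equality, together with the \emph{linking
axioms}
\[
(\forall x\in a.\,\varphi)\leftrightarrow\forall x.\,(x\in a\to\varphi),\qquad
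(\exists x\in a.\,\varphi)\leftrightarrow\exists x.\,(x\in a\wedge\varphi).
\]
We write $\neg\varphi$ for $\varphi\to\bot$, $a\subseteq b$ for
$\forall x\in a.\,x\in b$, and $\exists!y.\,\varphi(y)$ for
$\exists y.\,(\varphi(y)\wedge\forall z.\,(\varphi(z)\to y=z))$. We also
abbreviate
\begin{align*}
\Zero(x)&:\ \forall z\in x.\,\bot,\\
\Succ(x,y)&:\ x\in y\wedge(x\subseteq y\wedge\forall z\in y.\,(z\in x\vee z=x)),\\
\Nat(w)&:\ (\exists x\in w.\,\Zero(x))\wedge(\forall x\in w.\,\exists y\in w.\,\Succ(x,y))\\
&\qquad\wedge\forall y\in w.\,(\Zero(y)\vee\exists x\in w.\,\Succ(x,y)).
\end{align*}
\end{body}

\begin{definition}\label{def:base}
The \emph{base theory} $\B$ has the following axioms.
\begin{itemize}
\item \textbf{Extensionality}: $a\subseteq b\wedge b\subseteq a\to a=b$.
\item \textbf{Pairing}: $\exists b.\,(x\in b\wedge y\in b)$.
\item \textbf{Union}: $\exists b.\,\forall x\in a.\,\forall y\in x.\,y\in b$.
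\item \textbf{Power Set}: $\exists b.\,\forall z.\,(z\subseteq a\to z\in b)$.
\item \textbf{Infinity}: $\exists w.\,\Nat(w)$.
\item \textbf{Separation}: $\exists b.\,((\forall x\in b.\,(x\in a\wedge\varphi))
\wedge\forall x\in a.\,(\varphi\to x\in b))$.
\item \textbf{Set Induction}:
$(\forall x.\,((\forall y\in x.\,\varphi(y))\to\varphi(x)))\to\forall x.\,\varphi(x)$.
\end{itemize}
Here $\varphi$ is an arbitrary formula. \emph{Replacement} for $\varphi$ is the
axiom
\[
(\forall x\in a.\,\exists!y.\,\varphi)\to
\exists b.\,\forall x\in a.\,\exists y\in b.\,\varphi,
\]
and \emph{Collection} for $\varphi$ is the same axiom with $\exists y$ in place
of $\exists!y$. In all schemata $\varphi$ may have parameters, but $b$ must not
occur free in it. Adding all instances of Replacement to $\B$ gives $\IZFR$, and
adding all instances of Collection gives $\IZF$. By Set Induction and
Extensionality the set $w$ in Infinity is unique, and we call it $\omega$.
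\end{definition}

\subsection{Inert formulae and depth}

\begin{definition}\label{def:depth}
The \emph{inert} formulae form the least class that contains $\bot$, is closed
under $\wedge$, $\vee$, $\forall x$, $\exists x$ and $\forall x\in a$, and
contains $\psi\to\varphi$ whenever it contains $\varphi$, for arbitrary $\psi$.

Inert formulae and atomic formulae have \emph{depth} $0$. The depth of any other
formula is the greatest depth of its immediate subformulae, increased by one if
the formula begins with an unbounded quantifier.

The theory $\R_k$ consists of $\B$ and Replacement for all formulae of depth at
most $k$. The theory $\Cl_k$ consists of $\B$ and Collection for the same
formulae.
\end{definition}

\begin{example}
All bounded formulae have depth $0$. All negations are inert, and so is
$\forall x.\,\exists y.\,(\psi\to\neg\chi\vee\neg\chi')$ for arbitrary
$\psi,\chi,\chi'$. In fact, any formula becomes inert once we write out its
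bounded quantifiers and put $\neg\neg$ in front of its atoms. This leaves its
disjunctions and its alternations of quantifiers untouched. In particular,
$\R_0$ with excluded middle is $\ZF$.
\end{example}

\subsection{Computational matters}

\begin{body}
We fix a computable bijection $\pr{\cdot,\cdot}:\omega^2\to\omega$. We write
$e_0,e_1$ for the components of $e$, and $e^\dagger$ for $\pr{e_1,e_0}$. The
expression $e\cdot n$ denotes the result, if any, of running the $e$th partial
computable function on $n$, and $\lambda n.\,t$ denotes an index obtained from
the $s$-$m$-$n$ theorem. An expression $\lambda n.\,t$ is always defined. Pairs,
components and applications are undefined when one of their arguments is. We use
the recursion theorem to define functions whose values are indices that call the
function itself. Unless we say otherwise, we reason in $\ZF$.
\end{body}

\section{Shadows and names}\label{sec:model}

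\begin{definition}
Put $S_\alpha=\bigcup_{\beta<\alpha}\mathcal P(\omega\times S_\beta)$. For $a$
in one of these sets, define the \emph{rank}
$|a|=\sup\{|c|+1:(n,c)\in a\}$, so that $a\in S_\alpha$ precisely if
$|a|<\alpha$. Fix a limit ordinal $\Theta>\omega$. A \emph{shadow} is an element
of $S_\Theta$, and its \emph{entries} are its elements.

By recursion on $|a|$, a \emph{name over} the shadow $a$ is a pair $x=(a,X)$,
where $X$ is any set of pairs $(n,y)$ such that $y$ is a name over some $c$ with
$(n,c)\in a$. The \emph{entries} of $x$ are the elements of $X$. We put
$\bar x=a$ and $|x|=|a|$.

We regard shadows and names as two separate sorts, and for either sort we write
$(n,y)\lhd x$ when $(n,y)$ is an entry of $x$.
\end{definition}

\begin{body}
Both sorts form nonempty sets. If $(n,y)\lhd x$ holds for names, then
$(n,\bar y)\lhd\bar x$. However, an entry of $\bar x$ may come from many entries
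of $x$, or from none. Given a formula $\varphi$ with names as parameters, we
write $\bar\varphi$ for the result of replacing each name by its shadow.
\end{body}

\begin{definition}\label{def:real}
We define \emph{weak realizability} $e\wk\varphi$ for formulae whose parameters
are shadows, and then \emph{strong realizability} $e\st\varphi$ for formulae
whose parameters are names. Both relations obey the following clauses, in which
sets range over the appropriate sort.
\begin{align*}
e&\Vdash a\in b &&\text{iff}\quad e_1\Vdash a=c\text{ for some }c\text{ with }(e_0,c)\lhd b;\\
e&\Vdash a=b &&\text{iff}\quad e_0\Vdash a\subseteq b\text{ and }e_1\Vdash b\subseteq a;\\
e&\Vdash\varphi\wedge\psi &&\text{iff}\quad e_0\Vdash\varphi\text{ and }e_1\Vdash\psi;\\
e&\Vdash\varphi\vee\psi &&\text{iff}\quad e_0=0\text{ and }e_1\Vdash\varphi,\text{ or }e_0\ne0\text{ and }e_1\Vdash\psi;\\
e&\Vdash\varphi\to\psi &&\text{iff}\quad e\cdot f\Vdash\psi\text{ for all numbers }f\Vdash\varphi;\\
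e&\Vdash\forall x\in a.\,\varphi(x) &&\text{iff}\quad e\cdot n\Vdash\varphi(c)\text{ for all }(n,c)\lhd a;\\
e&\Vdash\exists x\in a.\,\varphi(x) &&\text{iff}\quad e_1\Vdash\varphi(c)\text{ for some }c\text{ with }(e_0,c)\lhd a;\\
e&\Vdash\forall x.\,\varphi(x) &&\text{iff}\quad e\Vdash\varphi(c)\text{ for all }c;\\
e&\Vdash\exists x.\,\varphi(x) &&\text{iff}\quad e\Vdash\varphi(c)\text{ for some }c.
\end{align*}
The two relations differ in three respects.
\begin{enumerate}
\item For an expression $t$, the statement $t\wk\varphi$ means that \emph{if}
$t$ is defined, then its value weakly realizes $\varphi$. The statement
$t\st\varphi$ means that $t$ \emph{is} defined, and its value strongly realizes
$\varphi$.
\item Every number weakly realizes $\bot$, and no number strongly realizes it.
\item Each clause for $e\st\varphi$ has the additional requirement
$e\wk\bar\varphi$.
\end{enumerate}
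Unfolded, the clause for $a=b$ refers only to equations between sets occurring
in entries of $a$ and $b$. So the atomic cases are defined by recursion on rank,
and the other cases by recursion on formulae. Both relations are sets.
\end{definition}

\begin{lemma}\label{lem:inert}
Every number weakly realizes every instance of an inert formula.
\end{lemma}
\begin{proof}
Induct on Definition~\ref{def:depth}. If every number weakly realizes $\varphi$,
then $t\wk\varphi$ holds for every expression $t$, defined or not. This settles
$\psi\to\varphi$ and $\forall x\in a.\,\varphi$. The case of $\exists x$ uses
the existence of a shadow, and the other cases are immediate.
\end{proof}

\begin{definition}
A formula without parameters is \emph{valid} if a single number weakly realizes
all of its instances by shadows and strongly realizes all of its instances by
names.
\end{definition}

\begin{body}\label{body:twice}
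We check validity in two passes. The first pass concerns shadows, and may assume
that the computations in question terminate. The second concerns names, and must
show that they do. The additional requirements of Definition~\ref{def:real}(3)
are supplied by the first pass, because strong realizers of hypotheses are also
weak realizers of their shadows, and entries of names give entries of their
shadows. When the two passes have the same wording, we write the argument once
and use $\Vdash$ without a subscript.
\end{body}

\begin{proposition}\label{prop:logic}
The logical axioms are valid, and the rules of inference preserve validity.
There is a number $\id$ with $\id\Vdash a=a$ for all $a$.
\end{proposition}
\begin{proof}
Take a standard Hilbert system. The usual indices for the combinators $K$ and
$S$, pairing, projections, injections and definition by cases realize the axioms
for $\to,\wedge,\vee$ in both passes. For $\bot\to\varphi$ take an index of the
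nowhere defined function. It is a weak realizer because it never returns, and a
strong realizer because $\bot$ has no strong realizers. The identity realizes
$(\forall x.\,\varphi(x))\to\varphi(y)$ and
$\varphi(y)\to\exists x.\,\varphi(x)$.

If $e$ and $f$ witness the validity of $\varphi\to\psi$ and $\varphi$, then
$e\cdot f$ is defined, as any instance by names shows, and it witnesses the
validity of $\psi$. If $x$ is not free in $\psi$, a witness for $\psi\to\varphi$
is also one for $\psi\to\forall x.\,\varphi$, and a witness for $\varphi\to\psi$
is also one for $(\exists x.\,\varphi)\to\psi$.

For equality, choose $\id$ with $\id_0\cdot n=\id_1\cdot n=\pr{n,\id}$.
Induction on rank gives $\id\Vdash a=a$, and hence
$\pr{n,\id}\Vdash c\in a$ whenever $(n,c)\lhd a$. If $e\Vdash a=b$, then
$e^\dagger\Vdash b=a$. Define a total function $\tau$ and a partial function
$\mu$ by
\begin{align*}
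\tau(e,f)&=\pr{\lambda n.\,\mu(e_0\cdot n,f),\ \lambda n.\,\mu(f_1\cdot n,e^\dagger)},\\
\mu(g,f)&\simeq\pr{(f_0\cdot g_0)_0,\ \tau(g_1,(f_0\cdot g_0)_1)}.
\end{align*}
We show by induction on $|b|$ that the following hold whenever $f\Vdash b=c$:
\begin{enumerate}
\item if $g\Vdash a\in b$, then $\mu(g,f)\Vdash a\in c$;
\item if $e\Vdash a=b$, then $\tau(e,f)\Vdash a=c$.
\end{enumerate}
For the first claim, take $(g_0,b')\lhd b$ with $g_1\Vdash a=b'$. Then
$f_0\cdot g_0\Vdash b'\in c$, so its value is a pair $\pr{j,r}$ with
$(j,c')\lhd c$ and $r\Vdash b'=c'$ for some $c'$. The second claim for $b'$
gives $\tau(g_1,r)\Vdash a=c'$, as required. The second claim for $b$ follows by
applying the first to the entries of $a$ and of $c$. Finally, if $e\Vdash a=a'$
and $g\Vdash a\in b$, then $\pr{g_0,\tau(e^\dagger,g_1)}\Vdash a'\in b$. Thus
equals can be substituted in atomic formulae.

We obtain substitutivity and the linking axioms for all $\varphi$ by a
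simultaneous induction. Substitutivity for a compound formula follows by logic
from the atomic cases and both statements for its immediate subformulae. It
yields a partial computable $\sigma$ such that $\sigma(r,f)\Vdash\varphi(y)$
whenever $r\Vdash x=y$ and $f\Vdash\varphi(x)$. The two directions of the
linking axiom for $\forall x\in a.\,\varphi$ are then realized by
\[
\lambda e.\,\lambda g.\,\sigma(g_1^\dagger,e\cdot g_0)
\quad\text{and}\quad
\lambda e.\,\lambda n.\,e\cdot\pr{n,\id},
\]
and those for $\exists x\in a.\,\varphi$ by
$\lambda\pr{n,f}.\,\pr{\pr{n,\id},f}$ and
$\lambda\pr{g,f}.\,\pr{g_0,\sigma(g_1,f)}$.
\end{proof}

\begin{body}\label{body:closure}
It follows that the strongly realized formulae, with names as parameters, are
closed under logical consequence. They do not include $\bot$. A sentence without
parameters is valid precisely if it is strongly realized.
\end{body}

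\section{Pruning}\label{sec:pruning}

\begin{definition}
Write $e[n]$ for $((e\cdot n)_1)_0$. It is defined precisely when $e\cdot n$ is.
For a shadow or a name $a$, we define its \emph{pruning} $a^e$ by recursion on
rank. The entries of $a^e$ are the pairs
\[
(n,c^{e[n]})\qquad\text{with }(n,c)\lhd a\text{ and }e\cdot n\text{ defined}.
\]
If $a$ is a name, we take $(\bar a)^e$ as the shadow of $a^e$. By induction,
$|a^e|\le|a|$, and the pruning of a name is a name.
\end{definition}

\begin{body}\label{body:step}
The definition follows the realizability clauses. Suppose that
$e\Vdash a\subseteq b$, that $(n,c)\lhd a$, and that $e\cdot n$ is defined. Then
$(e\cdot n)_1\Vdash c=d$ for some $d$ that occurs in an entry of $b$, and
consequently $e[n]\Vdash c\subseteq d$.
\end{body}

\begin{lemma}[Pruning]\label{lem:prune}
There is a total computable function $\pi$ for which all of the following hold.
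\begin{enumerate}
\item If $a,b$ are shadows and $e\wk a\subseteq b$, then $|a^e|\le|b|$.
\item For every shadow $a$ and every $e$, we have $\pi(e)\wk a=a^e$.
\item If $a,b$ are names and $e\st a\subseteq b$, then $\pi(e)\st a=a^e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define
\[
\pi(e)=\pr{\lambda n.\,\pr{n,\pi(e[n])},\ \lambda n.\,\pr{n,\pi(e[n])^\dagger}}.
\]
We prove each claim by induction on $|a|$, for all $e$ and $b$.

For the first claim, consider an entry $(n,c^{e[n]})$ of $a^e$.
By~\ref{body:step}, $e[n]\wk c\subseteq d$ for some $d$ with $|d|<|b|$. Hence
$|c^{e[n]}|\le|d|<|b|$.

For the second claim, let $(n,c)\lhd a$. If $e\cdot n$ is undefined, then so is
$\pi(e)_0\cdot n$, and this entry contributes nothing to $a^e$. There is nothing
to check in that case. Otherwise $(n,c^{e[n]})\lhd a^e$, and
$\pi(e[n])\wk c=c^{e[n]}$ by induction. Therefore
\[
\pi(e)_0\cdot n\wk c\in a^e\qquad\text{and}\qquad
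\pi(e)_1\cdot n\wk c^{e[n]}\in a.
\]
Every entry of $a^e$ arises in this way, so we have both inclusions.

For the third claim, let $(n,c)\lhd a$. This time $e\cdot n$ is defined, and
by~\ref{body:step} we have $e[n]\st c\subseteq d$ for some name $d$. By
induction $\pi(e[n])\st c=c^{e[n]}$, so the two displayed statements hold with
$\st$ in place of $\wk$. The second claim supplies the additional requirements
on shadows.
\end{proof}

\begin{definition}
For $\gamma<\Theta$, let $U_\gamma$ be the name over $\{0\}\times S_\gamma$
whose entries are all the pairs $(0,x)$ with $x$ a name of rank less than
$\gamma$. Note that $|U_\gamma|\le\gamma$. When dealing with shadows, we write
$U_\gamma$ for $\{0\}\times S_\gamma$ as well. Put $\kappa(e)=\pr{0,\pi(e)}$.
\end{definition}

\begin{corollary}\label{cor:bound}
Let $d$ be a shadow with $|d|<\gamma<\Theta$.
\begin{enumerate}
\item If $y$ is a shadow and $e\wk y\subseteq d$, then
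$\kappa(e)\wk y\in U_\gamma$.
\item If $y$ is a name, $e\wk\bar y\subseteq d$, and $e\st y\subseteq z$ for
some name $z$, then $\kappa(e)\st y\in U_\gamma$.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases Lemma~\ref{lem:prune}(1) gives $(0,y^e)\lhd U_\gamma$. Now apply
the second or the third claim of the lemma, respectively.
\end{proof}

\begin{body}
Corollary~\ref{cor:bound}(2) assumes no relation between $d$ and $z$. The shadow
$d$ provides the bound, and the name $z$ provides termination. For Power Set we
can take $d=\bar z$. For Replacement we will choose them separately.
\end{body}

\subsection{The base theory}

\begin{proposition}\label{prop:base}
All axioms of $\B$ are valid.
\end{proposition}
\begin{proof}
We follow the convention of~\ref{body:twice}. The witnesses below depend on the
parameters, but the realizers do not.

\emph{Extensionality.} The identity is a realizer.

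\emph{Pairing.} Take $b=U_\gamma$ with $\gamma>|x|,|y|$, and the realizer
$\pr{\pr{0,\id},\pr{0,\id}}$.

\emph{Union.} Take $b=U_{|a|}$, and the realizer
$\lambda n.\,\lambda m.\,\pr{0,\id}$.

\emph{Power Set.} Take $b=U_{|a|+1}$. By Corollary~\ref{cor:bound},
$\lambda e.\,\kappa(e)$ is a realizer.

\emph{Separation.} Let the entries of $b$ be the pairs $(\pr{n,f},c)$ with
$(n,c)\lhd a$ and $f\Vdash\varphi(c)$. For shadows this defines a shadow of rank
at most $|a|$. For names, let $\bar b$ be the result of the same construction
applied to $\bar a$ and $\bar\varphi$. Then $b$ is a name, because strong
realizers are also weak ones. The two conjuncts are realized by
\[
\lambda\pr{n,f}.\,\pr{\pr{n,\id},f}\qquad\text{and}\qquad
\lambda n.\,\lambda f.\,\pr{\pr{n,f},\id}.
\]

\emph{Set Induction.} Choose $\rho$ with
$\rho\cdot e\simeq e\cdot(\lambda n.\,\rho\cdot e)$, and let $e$ realize the
hypothesis. If $\rho\cdot e\Vdash\varphi(c)$ for all $(n,c)\lhd a$, then
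$\lambda n.\,\rho\cdot e$ realizes $\forall y\in a.\,\varphi(y)$, and so
$\rho\cdot e\Vdash\varphi(a)$. Induction on rank gives
$\rho\cdot e\Vdash\forall x.\,\varphi(x)$.

\emph{Infinity.} For $\nu\le\omega$, let $\hat\nu$ be the name whose entries are
the pairs $(m,\hat m)$ with $m<\nu$, and whose shadow has just the corresponding
entries. Every number realizes $\Zero(\hat0)$. The three conjuncts of
$\Succ(\hat n,\widehat{n+1})$ are realized by $\pr{n,\id}$, by
$\lambda m.\,\pr{m,\id}$, and by the function that sends $m<n$ to
$\pr{0,\pr{m,\id}}$ and $n$ to $\pr{1,\id}$. Combine these into a realizer
$s(n)$, computable from $n$. The three conjuncts of $\Nat(\hat\omega)$ are then
realized by $\pr{0,0}$, by $\lambda n.\,\pr{n+1,s(n)}$, and by the function that
sends $0$ to $\pr{0,0}$ and $n+1$ to $\pr{1,\pr{n,s(n)}}$.
\end{proof}

\section{Replacement}\label{sec:repl}

\begin{theorem}\label{thm:main}
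For each $k$, $\ZF$ proves that $\R_k$ is consistent. Moreover, $\ZF$ proves
that every $\Sigma^0_1$ sentence provable in $\R_k$ is true.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{body}
So far, any limit ordinal $\Theta>\omega$ would do. We now choose $\Theta$, and
write $\wk^\Theta$ to show the dependence on it. Our condition on $\Theta$
concerns weak realizability alone. By Lemma~\ref{lem:inert}, it is therefore
blind to the quantifiers inside inert subformulae.
\end{body}

\begin{definition}\label{def:bounding}
A limit ordinal $\Theta>\omega$ is \emph{$k$-bounding} if for every
$\alpha<\Theta$ there is a $\gamma<\Theta$ with the following property. Whenever
$\varphi(y)$ has depth at most $k$ and parameters in $S_\alpha$, and
$f\wk^\Theta\varphi(y)$ for some $y\in S_\Theta$, we have
$f\wk^\Theta\varphi(d)$ for some $d\in S_\gamma$.
\end{definition}

\begin{lemma}\label{lem:club}
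For each $k$, there is a definable class that $\ZF$ proves to be closed
unbounded and to consist of $k$-bounding ordinals.
\end{lemma}
\begin{proof}
By a recursion in the metatheory, we define closed unbounded classes
$K_0\supseteq K_1\supseteq\cdots$ with the following property.
\begin{itemize}
\item[$(*_j)$] If $\Theta<\Theta'$ belong to $K_j$, then $\wk^\Theta$ and
$\wk^{\Theta'}$ agree on all formulae of depth at most $j$ with parameters in
$S_\Theta$.
\end{itemize}
Each $\wk^\Theta$ is a set, so $(*_j)$ is a single sentence, which quantifies
over codes of formulae.

Let $K_0$ consist of the limit ordinals above $\omega$. We prove $(*_0)$ by
induction on formulae. Lemma~\ref{lem:inert} covers the inert ones, and the
atomic clauses do not depend on $\Theta$. Any other formula of depth $0$ is
obtained from formulae of depth $0$ by a connective or a bounded quantifier, and
these clauses do not mention $\Theta$ either.

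Given $K_j$, let $\wk^*$ be the union of the relations $\wk^\Theta$ for
$\Theta\in K_j$, restricted to depth at most $j$. Fix $\alpha$. Each number $f$
and each formula $\varphi(y)$ of depth at most $j$ with parameters in $S_\alpha$
divide the class $\bigcup_\beta S_\beta$ into two parts, according to whether
$f\wk^*\varphi(y)$ holds. The pairs $(f,\varphi)$ form a set. By Replacement in
$\ZF$, there is a least ordinal $g(\alpha)$ such that $S_{g(\alpha)}$ meets
every one of these parts that is nonempty. Put
\[
K_{j+1}=\{\Theta\in K_j: g(\alpha)<\Theta\text{ for all }\alpha<\Theta\}.
\]
This class is closed unbounded, and its members are $j$-bounding with
$\gamma=g(\alpha)$.

Now let $\Theta\in K_{j+1}$, and let $\varphi(y)$ have depth at most $j$ and
parameters in $S_\Theta$. The parameters lie in $S_\alpha$ for some
$\alpha<\Theta$. So $f\wk^\Theta\exists y.\,\varphi(y)$ holds precisely if
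$f\wk^*\varphi(y)$ for some $y$ of any rank, and
$f\wk^\Theta\forall y.\,\varphi(y)$ holds precisely if $f\wk^*\varphi(y)$ for
all $y$ of any rank. Neither condition depends on $\Theta$. The induction used
for $(*_0)$, with these two extra cases, proves $(*_{j+1})$. The required class
is $K_{k+1}$.
\end{proof}

\begin{proposition}\label{prop:repl}
If $\Theta$ is $k$-bounding and $\varphi(x,y)$ has depth at most $k$, then
\begin{equation}\label{eq:repl}
\exists b.\,\forall x\in a.\,\forall y.\,
\bigl(\varphi(x,y)\wedge\forall z.\,(\varphi(x,z)\to y=z)\bigr)\to y\in b
\end{equation}
is valid, where the three initial quantifiers govern the whole implication.
Consequently, Replacement for $\varphi$ is valid.
\end{proposition}
\begin{proof}
We claim that $\lambda n.\,\lambda\pr{f,u}.\,\kappa((u\cdot f)_0)$ is a
realizer.

\emph{First pass.} Let $a$ and the parameters of $\varphi$ be shadows. Choose
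$\alpha<\Theta$ so that they all lie in $S_\alpha$, take $\gamma$ as in
Definition~\ref{def:bounding}, and put $b=U_\gamma$. Let $(n,x)\lhd a$, let $y$
be any shadow, and let $\pr{f,u}$ weakly realize the hypothesis
in~\eqref{eq:repl}. We may assume that $r=u\cdot f$ is defined. Since
$x\in S_\alpha$, we can argue as follows.
\begin{align*}
&\textbf{No.}&&\textbf{Claim}&&\textbf{Justification}\\
&1&&f\wk\varphi(x,y)&&\text{hypothesis}\\
&2&&f\wk\varphi(x,d)\text{ for some }d\in S_\gamma&&\text{choice of $\gamma$, and 1}\\
&3&&u\wk\varphi(x,d)\to y=d&&\text{hypothesis, with $z=d$}\\
&4&&r\wk y=d&&\text{from 2 and 3}\\
&5&&r_0\wk y\subseteq d&&\text{from 4}\\
&6&&\kappa(r_0)\wk y\in U_\gamma&&\text{Corollary~\ref{cor:bound}(1)}
\end{align*}

\emph{Second pass.} Let $a$ and the parameters of $\varphi$ be names. Take the
$\gamma$ that the first pass chooses for their shadows, and put $b=U_\gamma$.
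Let $(n,x)\lhd a$, let $y$ be any name, and let $\pr{f,u}$ strongly realize the
hypothesis. This time we instantiate $z$ with $y$ itself. We find that
$r=u\cdot f$ is defined and that $r\st y=y$, so $r_0\st y\subseteq y$.

The pair $\pr{f,u}$ also weakly realizes the hypothesis for $\bar x$ and
$\bar y$, and $(n,\bar x)\lhd\bar a$. So line 5 of the first pass gives a shadow
$d\in S_\gamma$ with $r_0\wk\bar y\subseteq d$. Corollary~\ref{cor:bound}(2) now
yields $\kappa(r_0)\st y\in U_\gamma$.

Replacement for $\varphi$ is a logical consequence of~\eqref{eq:repl}.
\end{proof}

\begin{body}
The shadow $d$ may have little to do with $y$. It is chosen without regard to
the inert parts of $\varphi$, and no name over it needs to satisfy $\varphi$.
This is why the argument does not prove Collection. Only the uniqueness realizer
$u$ connects $d$ with the real witness.
\end{body}

\begin{body}\label{body:finish}
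We can now finish the proof of Theorem~\ref{thm:main}. By Lemma~\ref{lem:club},
choose a $k$-bounding $\Theta$. Propositions~\ref{prop:logic}, \ref{prop:base}
and~\ref{prop:repl} show, by induction on derivations inside $\ZF$, that all
theorems of $\R_k$ are valid. Since $\bot$ is not valid, $\R_k$ is consistent.

Suppose next that $\R_k$ proves $\exists x\in\omega.\,\delta(x)$, where $\delta$
is the usual rendering of a primitive recursive predicate. As $\Nat(\hat\omega)$
is strongly realized, so is $\exists x\in\hat\omega.\,\delta(x)$, and hence so
is $\delta(\hat m)$ for some $m$. Let $\Num_0$ be $\Zero$, and let
$\Num_{n+1}(y)$ be $\exists x.\,(\Num_n(x)\wedge\Succ(x,y))$. The realizers
$s(n)$ of Proposition~\ref{prop:base} show that $\Num_m(\hat m)$ is strongly
realized. If the predicate failed at $m$, then $\B$ would prove
$\forall x.\,(\Num_m(x)\to\neg\delta(x))$, and by~\ref{body:closure} $\bot$
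would be strongly realized. So the predicate holds at $m$.\qed
\end{body}

\subsection{Consequences}

\begin{body}
Modified realizability is best known for refuting Markov's principle, and one
might suspect that this accounts for the weakness of $\R_k$. It does not: weak
realizers may diverge, so they may also search. We can further allow
Replacement for all formulae, provided that its domain is small.
\end{body}

\begin{corollary}\label{cor:extra}
Theorem~\ref{thm:main} remains true if we add both of the following schemata to
$\R_k$, for formulae $\varphi$ of arbitrary depth.
\begin{enumerate}
\item Markov's principle:
$(\forall x\in\omega.\,(\varphi\vee\neg\varphi))\wedge
\neg\neg(\exists x\in\omega.\,\varphi)\to\exists x\in\omega.\,\varphi$.
\item For each $n$, Replacement for $\varphi$ under the hypothesis
$a\subseteq\mathcal P^n(\omega)$.
\end{enumerate}
\end{corollary}
\begin{proof}
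The conclusion is arithmetical, so by passing to the constructible universe we
may assume the axiom of choice. By Lemma~\ref{lem:club}, choose a $k$-bounding
$\Theta$ whose cofinality exceeds the cardinality of $S_{\omega+\omega}$.
By~\ref{body:finish}, it suffices to show that both schemata are valid.

For the first, we may replace $\omega$ by $\hat\omega$, by~\ref{body:closure}
and the uniqueness of $\omega$. On input $\pr{e,f}$, search for the least $n$
with $(e\cdot n)_0=0$, and return $\pr{n,(e\cdot n)_1}$. In either pass, any
value returned realizes the conclusion. It remains to check termination for a
strong input. Then every $e\cdot n$ is defined. If
$\exists x\in\hat\omega.\,\varphi$ had no strong realizer, every number would
strongly realize its negation, by Lemma~\ref{lem:inert}, and $f\cdot0$ would
strongly realize $\bot$. So some $\varphi(\hat n)$ is strongly realized. Its
negation is not, and hence $(e\cdot n)_0=0$.

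For the second, fix $\varphi$ and its parameters, and take $a=U_{\omega+n}$. The
pairs $(x,f)\in S_{\omega+n}\times\omega$ are fewer than the cofinality of
$\Theta$. So for some $\gamma<\Theta$, the set $S_\gamma$ contains a solution
$d$ of $f\wk\varphi(x,d)$ for every such pair that has one. This is all that
Proposition~\ref{prop:repl} uses. Thus the universal closure
of~\eqref{eq:repl}, with $a=U_{\omega+n}$, is strongly realized. Finally,
$\mathcal P^n(\omega)\subseteq U_{\omega+n}$ is strongly realized, by induction
on $n$. Indeed $\lambda m.\,\pr{0,\id}$ realizes $\hat\omega\subseteq U_\omega$,
and by Corollary~\ref{cor:bound} the index $\lambda e.\,\kappa(e)$ realizes
$\forall z.\,(z\subseteq U_\beta\to z\in U_{\beta+1})$. The schema follows by
logic.
\end{proof}

\section{Collection}\label{sec:coll}

\begin{body}
The restriction on depth costs nothing if we use Collection. This is implicit in
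Friedman's negative interpretation~\cite{friedman}. We repeat the relevant half
of his argument to see which instances it needs.
\end{body}

\begin{theorem}[after Friedman]\label{thm:coll}
The theory $\Cl_0$ is equiconsistent with $\ZF$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:coll}}

\begin{body}
Let $\mathbf F$ be the classical theory, in the language with $\in$ alone, whose
axioms are Pairing, Union, Separation, Set Induction and Collection (with the
bounded quantifiers written out), together with the following forms of Infinity
and Power Set:
\begin{align*}
&\exists w.\,((\exists x.\,x\in w)\wedge\forall x\in w.\,\exists y\in w.\,x\in y),\\
&\exists b.\,\forall z.\,\exists y\in b.\,\forall x.\,(x\in y\leftrightarrow x\in z\wedge x\in a).
\end{align*}
There is no axiom of Extensionality. We use the result of
Friedman~\cite{friedman} that $\ZF$ is interpretable in $\mathbf F$, with
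equality read as bisimilarity.
\end{body}

\begin{body}
Let $\varphi^N$ be obtained by putting $\neg\neg$ in front of each atom,
disjunction and existential quantifier of $\varphi$. This translation sends
classical derivations to intuitionistic ones, and $\varphi^N$ is equivalent to
$\neg\neg\varphi^N$. We check that $\Cl_0$ proves the translations of the axioms
of $\mathbf F$.

For Pairing, Union and Infinity, take the usual pair, the usual union and
$\omega$. For Power Set, take $b=\mathcal P(a)$ and $y=z\cap a$, and use that
$\neg\neg$ commutes with $\wedge$. For Separation, take
$\{x\in a:\varphi^N\}$. For Set Induction, note that
$\forall y.\,(\neg\neg y\in x\to\varphi^N(y))$ is equivalent to
$\forall y\in x.\,\varphi^N(y)$.

For Collection, assume
$\forall x.\,(\neg\neg x\in a\to\neg\neg\exists y.\,\varphi^N)$. Full Separation
gives the set $a'=\{x\in a:\exists y.\,\varphi^N\}$. Collection for the inert
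formula $\neg\neg\varphi^N$ gives a set $b$ with
$\forall x\in a'.\,\exists y\in b.\,\varphi^N$. If $\neg\neg x\in a$, then
$\neg\neg x\in a'$, and so $\neg\neg\exists y.\,(y\in b\wedge\varphi^N)$. This
implies the translated conclusion.

Thus a contradiction in $\ZF$ can be converted, primitive recursively, into one
in $\Cl_0$. The converse holds because $\Cl_0$ is a subtheory of $\ZF$.\qed
\end{body}

\subsection{Consequences}

\begin{corollary}\label{cor:gap}
Assume that $\ZF$ is consistent, and fix $k$. Then $\ZF$ does not prove
$\Con(\R_k)\to\Con(\Cl_0)$. Thus, over $\B$, Replacement for depth at most $k$
has strictly lower consistency strength than Collection for depth $0$.
\end{corollary}
\begin{proof}
Otherwise Theorems~\ref{thm:main} and~\ref{thm:coll} would give a proof of
$\Con(\ZF)$ in $\ZF$.
\end{proof}

\begin{corollary}\label{cor:depth}
For each $k$ there is a finite subtheory $Z$ of $\ZF$ such that every proof of
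$\Con(Z)$ in $\IZFR$, if there is one, uses Replacement for a formula of depth
greater than $k$.
\end{corollary}
\begin{proof}
Let $Z$ prove $\Con(\R_k)$ and the axioms of Robinson arithmetic for $\omega$.
By provable $\Sigma^0_1$-completeness, Heyting arithmetic proves
$\Con(Z)\to\Con(\R_k)$. Since $\R_k$ is consistent and contains Heyting
arithmetic, the second incompleteness theorem shows that it does not prove
$\Con(Z)$.
\end{proof}

\section{Future work}

\begin{body}
Whether $\ZF$ proves $\Con(\IZFR)$ remains open. Our proof uses the bound on
depth at one point, line 2 of Proposition~\ref{prop:repl}, where a weak solution
has to be found below a fixed rank. The instances that escape
Corollary~\ref{cor:extra} have large domains, and nest unbounded quantifiers
arbitrarily deeply outside their inert subformulae. By
Corollary~\ref{cor:depth}, such nesting is unavoidable if $\IZFR$ is to prove
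the consistency of every finite part of $\ZF$. In the other direction, a
consistency proof for $\IZFR$ relative to any single $\R_k$ would establish the
conjecture.
\end{body}

\begin{body}
We have not tried to find the exact strength of $\R_k$, and
Lemma~\ref{lem:club} probably gives more closure than the argument needs. It
would also be interesting to know whether pruning gives upper bounds for type
theories without excluded middle in which accessibility proofs can be eliminated
into large types, such as the one studied in~\cite{carneiro}.
\end{body}

\begin{thebibliography}{99}

\bibitem{carneiro}
M.~Carneiro.
CIC + EM $\vdash$ Con(ZF): the consistency of ZF in type theory with excluded
middle and no choice. arXiv:2609.23143, 2026.

\bibitem{friedman}
H.~Friedman.
The consistency of classical set theory relative to a set theory with
intuitionistic logic. \emph{Journal of Symbolic Logic} 38:315--319, 1973.

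\bibitem{fs}
H.~Friedman and A.~\v{S}\v{c}edrov.
The lack of definable witnesses and provably recursive functions in
intuitionistic set theories. \emph{Advances in Mathematics} 57:1--13, 1985.

\bibitem{goodman}
N.~D.~Goodman.
Replacement and collection in intuitionistic set theory.
\emph{Journal of Symbolic Logic} 50:344--348, 1985.

\bibitem{lubarsky}
R.~S.~Lubarsky.
CZF and second order arithmetic.
\emph{Annals of Pure and Applied Logic} 141:29--34, 2006.

\bibitem{maschio}
S.~Maschio and T.~Streicher.
Models of intuitionistic set theory in subtoposes of nested realizability
toposes. arXiv:1407.2287, 2014.

\bibitem{mccarty}
D.~C.~McCarty.
\emph{Realizability and Recursive Mathematics}.
D.Phil.\ thesis, University of Oxford, 1984.

\bibitem{moczydlowski}
W.~Moczyd{\l}owski.
Normalization of IZF with Replacement.
\emph{Logical Methods in Computer Science} 4(2), 2008. arXiv:0711.2546.

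\bibitem{myhill}
J.~Myhill.
Some properties of intuitionistic Zermelo--Fraenkel set theory.
In \emph{Cambridge Summer School in Mathematical Logic}, Lecture Notes in
Mathematics 337, pages 206--231. Springer, 1973.

\bibitem{vanoosten}
J.~van Oosten.
The modified realizability topos.
\emph{Journal of Pure and Applied Algebra} 116:273--289, 1997.

\bibitem{rathjen-dp}
M.~Rathjen.
The disjunction and related properties for constructive Zermelo--Fraenkel set
theory. \emph{Journal of Symbolic Logic} 70:1233--1254, 2005.

\bibitem{rathjen-pow}
M.~Rathjen.
Constructive Zermelo--Fraenkel set theory, power set, and the calculus of
constructions. In \emph{Epistemology versus Ontology}, pages 313--349.
Springer, 2012.

\bibitem{troelstra}
A.~S.~Troelstra, editor.
\emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}.
Lecture Notes in Mathematics 344. Springer, 1973.

\end{thebibliography}

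\end{document}
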